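\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Row algebras of quantum groups]{Row algebras of quantum groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica, Skalski and So\l tan compared the algebra generated by the last $n-k$ rows of a quantum group $G\subset U_n^+$ with the algebra of $G/(G\cap U_k^+)$, and with a universal algebra of rectangular matrices. We give short proofs of their three main theorems. In particular, properness in the free case follows from a single $2\times2$ matrix computation, and no integration formula is needed anywhere. As a complement, we show that their universal algebra is isomorphic to the row algebra.
\end{abstract}

\maketitle

\section*{Introduction}

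A homogeneous space of a compact matrix group can be described by invariant functions or by coordinates. For $G\subset U_n$ and $H=G\cap U_k$, the first description gives the algebra $C(G/H)$. The second gives the algebra $C_\times(G/H)$ generated by the last $n-k$ rows. The two agree, by the Stone--Weierstrass theorem.

Both algebras make sense for the compact quantum groups of Woronowicz \cite{wo1}, and Banica, Skalski and So\l tan \cite{bss} found that they can then differ. Their paper has three main theorems. We prove all three, in the detailed forms given there as Theorems 2.5, 3.5, 4.3 and 5.3. The first concerns group duals.

\medskip
\noindent {\bf Theorem A.} {\em Let $\Gamma=\langle g_1,\ldots,g_n\rangle$, and embed $G=\widehat{\Gamma}$ in $U_n^+$ by $u=J\,{\rm diag}(g_r)J^*$, with $J\in U_n$. Then $C_\times(G/H)=C(G/H)$ exactly when the subgroup $\Lambda=\langle g_r\mid J_{ir}\neq0\text{ for some }i>k\rangle$ is normal in $\Gamma$.}
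\medskip

In \cite{bss} the row algebra is found by multiplying $u$ by $J$, while $H$ is found through a push-out diagram and the structure of the subgroups of a group dual. We multiply $u-1$ by $J$ as well, and this gives $H$ at once.

The second theorem concerns the easy quantum groups of \cite{bsp}.

\medskip
\noindent {\bf Theorem B.} {\em An easy quantum group $(G_n)$ satisfies $G_n\cap U_k^+=G_k$ for all $k\leq n$ exactly when its category is closed under deleting blocks. If in addition it is free, then $C_\times(G_n/G_k)\neq C(G_n/G_k)$ for $n\geq4$ and $2\leq k\leq n-1$.}
\medskip

For the first assertion we keep the strategy of \cite{bss}, see also \cite[Proposition 11.2]{ba3}, and carry it out with one tensor decomposition. The main simplification is in the second assertion. Its original proof uses the classification of the free easy quantum groups, an auxiliary coaction on a free product, a comparison of fixed point algebras, Haar moments, and a separate argument at $k=n-1$. We use none of these. We keep the idea of testing on a magic matrix built from two projections, but we obtain the element to be tested from the adjoint action. The same element then works for every $k$ in the range, and for every $S_n^+\subset G\subset U_n^+$, easy or not.

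The third theorem concerns a universal version $C_+$ of the row algebra.

\medskip
\noindent {\bf Theorem C.} {\em For $G=O^+,B^+,H^+,S^+$, each of $C_+(G_n/G_k)$ and $C_\times(G_n/G_k)$ has a coaction of $G_n$ with a unique invariant state, which is a trace. The two algebras have the same reduced version and the same abelianization.}
\medskip

Uniqueness is deduced from ergodicity, as in \cite{bgo}. In \cite{bss}, and later in \cite{ba1}, ergodicity comes from the Weingarten formula. The closest argument to ours is \cite[Propositions 1.4 and 1.6]{ba2}, which expresses ergodicity in terms of fixed vectors, again passing through that formula. We only check that averages are scalars, and never compute them. For the abelianization we complete a real matrix, as \cite{bss} does for $O^+$, and this replaces the dimension counts made there.

No result of \cite{bss} is used. The proofs rest on the basic properties of the Haar state and on the definition and standard examples of easy quantum groups, all recalled below.

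Section 1 fixes the notation. Theorem A is proved in section 2, Theorem B in sections 3--4, and Theorem C in section 5. Sections 6--7 are not needed for these proofs. They show that $C_+\to C_\times$ is in fact an isomorphism, which answers a question in \cite{bss}, and add a few remarks.

\section{Row algebras}

All algebras are unital. Recall from \cite{wan} that $C(U_n^+)$ is the universal $C^*$-algebra generated by the entries of an $n\times n$ matrix $u$ such that $u$ and $u^t$ are unitary. For a quantum subgroup $G\subset U_n^+$ we write $\mathcal O(G)$ for the $*$-algebra generated by the coordinates $u_{ij}$, and $C(G)$ for its universal $C^*$-completion. The comultiplication and counit are
$$\Delta(u_{ij})=\sum_su_{is}\otimes u_{sj},\qquad\varepsilon(u_{ij})=\delta_{ij}.$$
By \cite{wo1}, there is a state $h$ on $C(G)$ with $(h\otimes id)\Delta=(id\otimes h)\Delta=h(\cdot)1$. It is faithful on $\mathcal O(G)$, and it is a trace since the antipode is involutive.

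\begin{definition}
Let $G\subset U_n^+$ and $0\leq k\leq n$.
\begin{enumerate}
\item The subgroup $H=G\cap U_k^+$ is given by the quotient map $q:C(G)\to C(H)$ imposing $u_{ij}=\delta_{ij}$ for all $i>k$ and all $j$.
\item With $\beta=(q\otimes id)\Delta$, we set $C(G/H)=\{x\in C(G)\mid\beta(x)=1\otimes x\}$.
\item The row algebra $C_\times(G/H)$ is the $C^*$-algebra generated by the $u_{ij}$ with $i>k$.
\end{enumerate}
\end{definition}

This is the usual intersection. Indeed, for $j>k$ the relations $u_{jj}=1$ and $\sum_iu_{ij}^*u_{ij}=1$ force $u_{ij}=\delta_{ij}$ for all $i$, so that $q(u)$ has the form $v\oplus1_{n-k}$. Since $\beta(u_{ij})=1\otimes u_{ij}$ for $i>k$, we have $C_\times(G/H)\subset C(G/H)$.

We will use the well-known stability of $C(G/H)$ under the adjoint action, for which see for instance \cite{nya}.

\begin{proposition}\label{ad}
If $x\in C(G/H)$, then $\sum_su_{si}^*xu_{si}\in C(G/H)$ for every $i$.
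\end{proposition}

\begin{proof}
Since $\sum_su_{sa}^*u_{sb}=\delta_{ab}$, we have
$$\beta\Big(\sum_su_{si}^*xu_{si}\Big)=\sum_{s,a,b}q(u_{sa}^*u_{sb})\otimes u_{ai}^*xu_{bi}=1\otimes\sum_au_{ai}^*xu_{ai},$$
as required.
\end{proof}

\section{The group dual case}

For $G=\widehat\Gamma$ we have $C(G)=C^*(\Gamma)$, with $\Delta(g)=g\otimes g$ and $h(g)=\delta_{g,1}$. As usual, we identify the $C^*$-algebra of a subgroup with the closed span of that subgroup in $C^*(\Gamma)$.

\begin{theorem}
In the setting of Theorem A, let $\Lambda'$ be the smallest normal subgroup of $\Gamma$ containing $\Lambda$. Then:
\begin{enumerate}
\item $C(H)=C^*(\Gamma/\Lambda')$, with $q$ the canonical map.
\item $C_\times(G/H)=C^*(\Lambda)$.
\item $C(G/H)=C^*(\Lambda')$.
\item The last two algebras are equal if and only if $\Lambda=\Lambda'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1,2) Right multiplication by the invertible scalar matrix $J$ preserves the linear span of the entries of each row, and
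$$(uJ)_{ir}=J_{ir}g_r,\qquad((u-1)J)_{ir}=J_{ir}(g_r-1).$$
So, with $g_r$ ranging over the given generators of $\Lambda$, the row algebra is generated by the $g_r$, and the ideal $\ker q$ is generated by the $g_r-1$.

(3) We have $\beta(g)=q(g)\otimes g$, so $C^*(\Lambda')\subset C(G/H)$. The bounded map $(h_H\otimes id)\beta$ fixes the elements of $\Lambda'$ and kills the other elements of $\Gamma$, so its range lies in $C^*(\Lambda')$. It fixes $C(G/H)$ pointwise, which gives the reverse inclusion.

(4) If $g\in\Lambda'\setminus\Lambda$, the functional $h(g^{-1}\,\cdot\,)$ vanishes on $C^*(\Lambda)$ but not at $g$.
\end{proof}

\section{The easy case}

Let $\pi$ be a partition of $\{1,\ldots,s\}$. For a multi-index ${\bf j}=(j_1,\ldots,j_s)$, put $\delta_\pi({\bf j})=1$ if ${\bf j}$ is constant on each block of $\pi$, and $\delta_\pi({\bf j})=0$ otherwise. Set
$$\xi_\pi=\sum_{\bf j}\delta_\pi({\bf j})\,e_{j_1}\otimes\ldots\otimes e_{j_s}\in(\mathbb C^n)^{\otimes s}.$$
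The matrix $u^{\otimes s}$ has entries $u_{\bf ij}=u_{i_1j_1}\ldots u_{i_sj_s}$. A matrix is called orthogonal if it is unitary and has self-adjoint entries.

We recall from \cite{bsp}, which is based on \cite{wo2}, the description of the easy quantum group $(G_n)$ attached to a category of partitions $D=(D(s))_{s\geq0}$. The algebra $C(G_n)$ is universal for an orthogonal $n\times n$ matrix $u$ such that $u^{\otimes s}\xi_\pi=\xi_\pi$ for all $s$ and all $\pi\in D(s)$. Its spaces of fixed vectors are
\begin{equation}\label{fix}
Fix(u^{\otimes s})={\rm span}\{\xi_\pi\mid\pi\in D(s)\}.
\end{equation}
We call $(G_n)$ free if $S_n^+\subset G_n$ for all $n$.

\begin{theorem}\label{blocks}
We have $G_n\cap U_k^+=G_k$ for all $k\leq n$ if and only if $D$ is closed under deleting blocks.
\end{theorem}

\begin{proof}
The cases $k=0,n$ are trivial, so let $0<k<n$. The algebra $C(G_n\cap U_k^+)$ is universal for an orthogonal $k\times k$ matrix $v$ such that the tensor powers of $v\oplus1_{n-k}$ fix the $\xi_\pi$ with $\pi\in D$. Sorting multi-indices by the set $I$ of positions where they are $\leq k$ gives
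$$(\mathbb C^n)^{\otimes s}\simeq\bigoplus_{I\subset\{1,\ldots,s\}}(\mathbb C^k)^{\otimes I}\otimes(\mathbb C^{n-k})^{\otimes I^c}.$$
On the summand $I$, the matrix $(v\oplus1)^{\otimes s}$ acts as $v^{\otimes|I|}\otimes1$. The component of $\xi_\pi$ there is the nonzero vector $\xi_{\pi|I}\otimes\xi_{\pi|I^c}$ if $I$ is a union of blocks, and is zero otherwise. So the relations say exactly that the tensor powers of $v$ fix $\xi_\sigma$, for every $\sigma$ obtained from a member of $D$ by deleting some blocks, possibly none.

If $D$ is closed under deletion, these are the relations of $G_k$. Conversely, take such a $\sigma$, on $k\geq1$ points. If $G_{k+1}\cap U_k^+=G_k$, then \eqref{fix} puts $\xi_\sigma\in(\mathbb C^k)^{\otimes k}$ in the span of the $\xi_\pi$ with $\pi\in D(k)$. In this space the vectors of all partitions of $k$ points are linearly independent. Indeed, every partition $\nu$ is the partition into level sets of some ${\bf j}$, and $\delta_\pi({\bf j})=1$ exactly when $\pi$ refines $\nu$, which gives a unitriangular matrix of coordinates. Hence $\sigma\in D$.
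\end{proof}

\section{Properness}

The algebra $C(S_n^+)$ is universal for a magic matrix, that is, a matrix of projections whose rows and columns sum to $1$. Together with Theorem \ref{blocks}, the following result proves Theorem B.

\begin{theorem}\label{proper}
If $S_n^+\subset G\subset U_n^+$, with $n\geq4$ and $2\leq k\leq n-1$, then
$$y=\sum_{s=1}^nu_{s1}^*u_{nn}u_{s1}$$
belongs to $C(G/H)$ and not to $C_\times(G/H)$.
\end{theorem}

\begin{proof}
Since $k<n$ we have $u_{nn}\in C(G/H)$, so $y\in C(G/H)$ by Proposition \ref{ad}. Consider the projections
$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=\frac15\begin{pmatrix}1&2\\2&4\end{pmatrix},$$
and the representation $\rho:C(G)\to C(S_n^+)\to M_2(\mathbb C)$ given by the magic matrix
$$\rho(u)=\begin{pmatrix}e&1-e\\1-e&e\end{pmatrix}\oplus1_{n-4}\oplus\begin{pmatrix}f&1-f\\1-f&f\end{pmatrix}.$$
Since $k\geq2$, the entries of its last $n-k$ rows commute with $f$, and hence so does all of $\rho(C_\times(G/H))$. But
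$$\rho(y)=efe+(1-e)f(1-e)=\frac15\begin{pmatrix}1&0\\0&4\end{pmatrix}$$
does not commute with $f$.
\end{proof}

\section{Universal algebras}

For a matrix $p$ with self-adjoint entries, consider the orthogonal, stochastic and cubic relations:
$${\rm(o)}\ \sum_lp_{il}p_{ml}=\delta_{im},\qquad{\rm(s)}\ \sum_lp_{il}=1,\qquad{\rm(c)}\ p_{ij}p_{il}=0\ \ (j\neq l).$$
The four quantum groups of Theorem C are obtained by imposing the relations in the table on both $u$ and $u^t$. By \cite{bsp} they are easy, with $D$ consisting of the noncrossing partitions with the indicated block sizes.
$$\begin{array}{c|c|c|c|c}
G&O^+&B^+&H^+&S^+\\ \hline
\text{relations}&{\rm(o)}&{\rm(o),(s)}&{\rm(o),(c)}&{\rm(o),(s),(c)}\\
\text{block sizes}&2&1,2&\text{even}&\text{all}
\end{array}$$

\begin{definition}
$C_+(G_n/G_k)$ is the universal $C^*$-algebra generated by self-adjoint elements $p_{ij}$, with $k<i\leq n$ and $1\leq j\leq n$, subject to the relations in the table. We denote by $\gamma$ its surjection onto $C_\times(G_n/G_k)$ given by $p_{ij}\mapsto u_{ij}$.
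\end{definition}

We abbreviate these algebras to $C_+$ and $C_\times$. When (c) holds, multiplying (o) on the left by $p_{ij}$ gives $p_{ij}^2p_{mj}=\delta_{im}p_{ij}$, and therefore
\begin{equation}\label{cubic}
p_{ij}^3=p_{ij},\qquad p_{ij}p_{mj}=p_{ij}^3p_{mj}=0\quad(i\neq m).
\end{equation}

For $S^+$, the definition in \cite{bss} asks instead for (o), with the entries being projections which are orthogonal on columns. This is equivalent to ours. For projections, (o) gives (s), and projections summing to $1$ satisfy (c). Conversely, (s) and (c) give $p_{ij}=p_{ij}\sum_lp_{il}=p_{ij}^2$, and \eqref{cubic} gives orthogonality on columns.

\begin{proposition}\label{scalar}
For $\xi\in Fix(u^{\otimes s})$ and any ${\bf i}$, the element $\sum_{\bf j}p_{\bf ij}\xi_{\bf j}$ is a scalar, where $p_{\bf ij}=p_{i_1j_1}\ldots p_{i_sj_s}$.
\end{proposition}

\begin{proof}
By \eqref{fix} we may take $\xi=\xi_\pi$ with $\pi\in D(s)$. If $\pi$ has one block, the element is $\sum_jp_{i_1j}\ldots p_{i_sj}$. For $s=1,2$ it is a scalar by (s), (o) respectively. Blocks of size $s\geq3$ occur only when (c) is imposed. By \eqref{cubic} the sum then vanishes unless $i_1=\ldots=i_s$, in which case we can lower $s$ by $2$.

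In general $\pi$, being noncrossing, has a block of consecutive points. Summing over the index of that block gives a scalar times the analogous element for the remaining partition, which is still in $D$. We conclude by induction.
\end{proof}

A right coaction on $A$ is a morphism $\alpha:A\to A\otimes C(G_n)$ such that $(\alpha\otimes id)\alpha=(id\otimes\Delta)\alpha$ and $\alpha(A)(1\otimes C(G_n))$ has dense span. A state $\psi$ is invariant if $(\psi\otimes id)\alpha=\psi(\cdot)1$. When there is exactly one such state, the reduced version of $A$ is its image in the corresponding GNS representation.

\begin{theorem}\label{univ}
For $G=O^+,B^+,H^+,S^+$ and $0\leq k\leq n$:
\begin{enumerate}
\item The formula $\alpha(p_{ij})=\sum_lp_{il}\otimes u_{lj}$ defines a coaction on $C_+$, and on $C_\times$.
\item Each of these algebras has a unique invariant state, which is a trace.
\item $\gamma$ induces an isomorphism of the reduced versions.
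\item $\gamma$ induces an isomorphism of the abelianizations.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The elements $P_{ij}=\sum_lp_{il}\otimes u_{lj}$ are self-adjoint, and $P$ is the product of the matrices $(p_{ij}\otimes1)$ and $(1\otimes u_{ij})$. Relation (o) says that a matrix is a coisometry, and (s) says that it maps the all-ones vector to the all-ones vector. Both properties pass to products. Under (c) we have $P_{ij}P_{im}=\sum_lp_{il}^2\otimes u_{lj}u_{lm}=0$ for $j\neq m$. So $\alpha$ exists on $C_+$, while on $C_\times$ it is the restriction of $\Delta$. Coassociativity is clear on generators. Density follows from the unitarity of $u^{\otimes s}$, which gives $p_{\bf ij}\otimes1=\sum_{\bf l}\alpha(p_{\bf il})(1\otimes u_{\bf jl}^*)$.

(2) The states $h\gamma$ on $C_+$ and $h$ on $C_\times$ are invariant traces. On either algebra, let $E=(id\otimes h)\alpha$, so that
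$$E(p_{\bf ij})=\sum_{\bf l}p_{\bf il}\,h(u_{\bf lj}).$$
By the invariance of $h$, the vector $(h(u_{\bf lj}))_{\bf l}$ is fixed by $u^{\otimes s}$. Proposition \ref{scalar} shows that $E$ takes scalar values on monomials, and hence everywhere. An invariant state $\psi$ satisfies $\psi=\psi E$, so it is determined by $\psi(x)1=E(x)$.

(3) Since $\gamma$ is onto, the GNS representation of $h\gamma$ is that of $h|_{C_\times}$ composed with $\gamma$. The two have the same image.

(4) The commutator ideal is the intersection of the kernels of the characters, so it suffices to show that every character of $C_+$ factors through $\gamma$. A character of $C_+$ is a real matrix satisfying our relations, with orthonormal rows $x_{k+1},\ldots,x_n$. It is enough to complete it to a real $n\times n$ matrix satisfying the relations of $G_n$.

If (c) is imposed, the $x_i$ are distinct basis vectors up to sign, with positive signs under (s). We complete them with the unused basis vectors.

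Otherwise, consider the families $(e_i)_{i>k}$ and $(x_i)_{i>k}$, and append $(1,\ldots,1)$ to both if (s) is imposed. They have the same Gram matrix, so some $T\in O_n$ maps the first to the second. Then $T^t$ is the required completion.
\end{proof}

This completes the proof of Theorems A, B and C.

\section{A further result}

The injectivity of $\gamma$ was left open in \cite{bss}, and the analogous question for partition quantum spaces appears in \cite{jwe}. We settle the former by using the expectation onto a coideal subalgebra. Chirvasitu \cite{chi} studied this expectation, and characterized its positivity in the completion inherited from $C(G)$. We need its positivity in $C_+$, which we prove directly.

\begin{theorem}\label{iso}
For $G=O^+,B^+,H^+,S^+$ and $0\leq k\leq n$, the map $\gamma:C_+\to C_\times$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\mathcal A\subset C_+$ be the $*$-algebra generated by the $p_{ij}$, and give $\mathcal O=\mathcal O(G_n)$ the inner product $h(a^*b)$.

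{\em Step 1: $\gamma$ is injective on $\mathcal A$.} For $x\in\mathcal A$ write $\alpha(x)=\sum_mx_m\otimes y_m$, with the $y_m\in\mathcal O$ orthonormal. The proof of Theorem \ref{univ} (2) gives
$$\sum_mx_m^*x_m=E(x^*x)=h\gamma(x^*x)1.$$
If $\gamma(x)=0$ then all the $x_m$ vanish, and so does $x=(id\otimes\varepsilon)\alpha(x)$. We may thus regard $\mathcal A$ also as a $*$-subalgebra of $\mathcal O$, with $\Delta(\mathcal A)\subset\mathcal A\otimes\mathcal O$.

{\em Step 2: the projection onto $\mathcal A$.} By Peter--Weyl theory \cite{wo1}, the unitary right comodule $\mathcal O$ is the orthogonal direct sum of its isotypic components, which are finite dimensional. The subcomodule $\mathcal A$ is the sum of its intersections with them. So the orthogonal projection $Q:\mathcal O\to\mathcal A$ exists, and $\Delta Q=(Q\otimes id)\Delta$. Applying $\varepsilon\otimes id$ gives $Q=(\omega\otimes id)\Delta$, where $\omega=\varepsilon Q$. Since $h$ is a trace and $\mathcal A$ is a $*$-algebra, we also have
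$$Q(a^*)=Q(a)^*,\qquad h(xQ(a)z)=h(xaz)\qquad(a\in\mathcal O,\ x,z\in\mathcal A).$$

{\em Step 3: $Q(a^*a)$ is positive in $C_+$ for every $a\in\mathcal O$.} We may assume that $a=a_1$, where $a_1,\ldots,a_N$ is an orthonormal basis of a subcomodule. Then $\Delta(a_j)=\sum_ia_i\otimes U_{ij}$ with $U$ unitary. The self-adjoint matrix $T=(Q(a_i^*a_j))\in M_N(\mathcal A)$ equals $U^*tU$, where $t=(\omega(a_i^*a_j))$ is a scalar matrix. So the characteristic polynomial of $t$ annihilates $T$.

It follows that $T$ has finite spectrum in $M_N(C_+)$, and that its spectral projections, being polynomials in $T$, lie in $M_N(\mathcal A)$. Let $Z\neq0$ be the projection for a spectral value $\lambda$, and put $b_l=\sum_ja_jZ_{jl}$. By Step 2,
$$\lambda\sum_{i,l}h(Z_{il}^*Z_{il})=\sum_{i,j,l}h(Z_{il}^*T_{ij}Z_{jl})=\sum_lh(b_l^*b_l)\geq0.$$
As $h$ is faithful on $\mathcal O$, we get $\lambda\geq0$. Hence $T\geq0$, and so $Q(a^*a)=T_{11}\geq0$.

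{\em Step 4: comparison of norms.} Let $\psi$ be a state on $C_+$. By Step 3, $\psi Q$ is a positive unital functional on $\mathcal O$. Its GNS representation is bounded because $u$ is unitary, so $\psi Q$ extends to a state on $C(G_n)$. Thus $\psi(x^*x)\leq\|\gamma(x)\|^2$ for $x\in\mathcal A$. Taking the supremum over $\psi$ shows that $\gamma$ is isometric.
\end{proof}

\section{Concluding remarks}

We end with three comments on the above arguments.

(1) The obstruction in Theorem B is the same as in Theorem A. For a diagonally embedded group dual, the map in Proposition \ref{ad} is $x\mapsto g_i^{-1}xg_i$. So Theorem \ref{proper} also expresses a failure of normality.

(2) The proof of Proposition \ref{ad} applies to any quantum subgroup of $G$. Under the hypotheses of Theorem \ref{proper}, the row algebra is therefore different from $C(G/K)$ for every quantum subgroup $K\subset G$.

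(3) A remark following Theorem 5.3 in the arXiv text of \cite{bss} states that $\gamma$ has a kernel at $k=0$ for $O^+$ and $B^+$. Theorem \ref{iso} shows that it does not, and this case can be checked by hand. If $p$ is square and satisfies (o), then $1-p^tp$ is a projection whose diagonal entries sum to $n-\sum_{i,j}p_{ij}^2=0$. Hence $p^tp=1$, so $p$ is orthogonal, and (s) passes from $p$ to $p^t$.

\end{document}
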